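\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}
\def\d{\mathrm{d}}

\title{Reflected entropy, extremal webs and replica wormholes in a braneworld cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine when the island and defect extremal surface prescriptions agree in the cosmology carried by an end-of-the-world brane behind a BTZ horizon. At large central charge, agreement was known phase by phase for the reflected entropy of two intervals at equal times. We prove it for arbitrary finite unions of intervals on an arbitrary Cauchy slice, in an open or closed universe, with all matter channels included. It holds for every tension $T\geq0$ and fails for $T<0$. Multipartite measures have a different threshold: on the time-symmetric slice, the two prescriptions always give the same multi-entropy and reflected multi-entropy if and only if $T\geq1/2$. At integer replica indices we construct an action-preserving bijection between the replica wormholes of the effective theory and the backreacted bulk saddles whose defect matter is in the boundary channel, without assuming replica symmetry. We also show that a cross section previously reported to stay outside the horizon does cross it.}

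\begin{document}
\maketitle

\section{Introduction}

The island formula computes the fine-grained entropy of a system entangled with a gravitating region \cite{Penington,AEMM,AMMZ}. It reproduces the Page curve and originates in replica wormholes \cite{PSSY,AHMST}. Braneworld models allow it to be compared with a second calculation in one higher dimension. When an end-of-the-world (EOW) brane \cite{Takayanagi,FTT} carries conformal matter, that calculation is the defect extremal surface (DES) prescription \cite{DCZ}.

A cosmological example is the BTZ black hole cut off by an EOW brane, whose worldvolume is a big-bang big-crunch universe \cite{Cooper}. The two prescriptions were matched there for the entropy of one interval in \cite{WXZZ}. Both extend to the reflected entropy \cite{DF,CMR,LCZ,LYZ}, and Basu, Chandra and Chourasiya \cite{BCC} matched these extensions for two adjacent or disjoint intervals at equal times. Their comparison goes through a list of phases, with the matter channel selected in advance for each.

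Similar comparisons have since been made in JT gravity \cite{BC}, in interface theories \cite{Dey}, and for a static tripartite multi-entropy \cite{Diary}. At the level of actions, Suzuki and Takayanagi proposed that induced gravity coupled to a bath is equivalent to a BCFT, and tested this near the replica limit \cite{ST}. Brane actions whose island rule reproduces the holographic entropy at a finite brane position were obtained in \cite{CS}, and braneworld replica wormholes were studied in \cite{Geng}. To our knowledge it has remained open whether the island and DES prescriptions agree for general subsystems, for general multipartite measures, or away from the replica limit.

In this article we address these three questions at large central charge. Let $T$ be the brane tension in AdS units.
\begin{enumerate}
\item For $T\geq0$ the prescriptions give the same reflected entropy for any finite unions of intervals on any Cauchy slice. The proof covers every stationary point and every matter channel, and gives the answer in closed form. For $T<0$ they disagree.
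\item On the time-symmetric slice, for $T\geq1/2$, they give the same multi-entropy and reflected multi-entropy for any number of parties and intervals. For every $0\leq T<1/2$ they disagree for a simple tripartition, by an amount of order $c$ that we compute.
\item For $T\geq0$ and any replica manifold, the saddles of the two descriptions correspond one to one and have equal actions, when the defect matter is in its boundary channel. This covers the $(m,n)$-R\'enyi reflected entropies with full backreaction.
\end{enumerate}

Section \ref{sec:review} describes the model. Sections \ref{sec:SR}, \ref{sec:web} and \ref{sec:replica} prove the three statements in turn. Section \ref{sec:time} revisits two observations of \cite{BCC} on time evolution, and section \ref{sec:conc} concludes. Appendix \ref{app} derives the geodesic lengths.

\section{Review}\label{sec:review}

\subsection{Cosmology on the EOW brane}

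We set the AdS radius to one, so that $c=3/2G_N$, and absorb the horizon radius $r_h$ into $t$ and $\phi$. The relevant part of the BTZ geometry is
\begin{equation}\label{metric}
\d s^2=\d\rho^2+\cosh^2\!\rho\;\hat g\,,\qquad
\hat g=\frac{-\d t^2+\d\phi^2}{\cosh^2t}\,,\qquad
\frac{r}{r_h}=\frac{\cosh\rho}{\cosh t}\,.
\end{equation}
The coordinate $\phi$ runs over a line or a circle. In the second case we work in the black hole phase. The bath is at $\rho=+\infty$ and the brane is at $\rho=-\rho_0$, with $T=\tanh\rho_0$. We call the zero tension surface $\rho=0$ the \emph{mirror}, and a curve of constant $(t,\phi)$ \emph{vertical}.

The distance $\delta$ between two spacelike separated points in the metric $\hat g$ is given by
\begin{equation}\label{delta}
s_{ij}^2\equiv\sinh^2\frac{\delta_{ij}}{2}=\frac{\cosh(\phi_i-\phi_j)-\cosh(t_i-t_j)}{2\cosh t_i\cosh t_j}\,.
\end{equation}
On the circle it is evaluated between the lifts joined by the curve in question. The cutoffs $\epsilon$ of the bath and $\epsilon_b$ of the brane matter enter through
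\begin{equation}
R_i=\log\frac{2\cosh t_i}{r_h\epsilon}\,,\qquad
W=\log\frac{2\cosh\rho_0}{\epsilon_b}\,,\qquad
\kappa=\rho_0+W\,.
\end{equation}
The model is meant for $\epsilon_b\ll1$. For our inequalities $\epsilon_b\leq1/8$ suffices, and gives $e^\kappa\geq16$ when $T\geq0$.

\subsection{Island and defect extremal surface prescriptions}

In the boundary description, the region $-\rho_0<\rho<0$ is reduced to gravity on the brane, with $1/4G_{\rm brane}=c\rho_0/6$. A single CFT lives on the brane and the bath \cite{WXZZ}. The island formulas are \cite{CMR,LCZ}
\begin{align}
S^{\rm bdy}(AB)&=\min\operatorname*{ext}_{I}\Big[\frac c6\rho_0|\partial I|+S^{\rm eff}(AB\cup I)\Big],\notag\\
S_R^{\rm bdy}(A:B)&=\min\operatorname*{ext}_{\Gamma}\Big[\frac c3\rho_0|\Gamma|+S_R^{\rm eff}(A\cup I_A:B\cup I_B)\Big],
\end{align}
where the finite set $\Gamma$ divides the island of $AB$ into $I_A$ and $I_B$.

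In the bulk description the brane carries a separate BCFT, of central charge $c$ and zero boundary entropy. The DES formulas are \cite{DCZ,LYZ}
\begin{align}
S^{\rm bulk}(AB)&=\min\operatorname*{ext}_{\gamma}\Big[\frac c6|\gamma|+S^{\rm def}(I)\Big],\notag\\
S_R^{\rm bulk}(A:B)&=\min\operatorname*{ext}_{\sigma}\Big[\frac c3|\sigma|+S_R^{\rm def}(I_A:I_B)\Big].
\end{align}
Here $\gamma$ bounds the entanglement wedge, $I$ is the part of the brane in the wedge, and the cross section $\sigma$ divides the wedge between $A$ and $B$.

As in \cite{BCC}, the matter terms take their holographic large $c$ values. Each is a minimum over channels, and a channel is a system of geodesics in an auxiliary copy of \eqref{metric}. For $S^{\rm eff}$ the copy is two-sided, with the brane matter at the cutoff $\rho=-W$. For $S^{\rm def}$ it is the region $0\leq\rho'\leq W$, with the matter at $\rho'=W$ and a tensionless brane at $\rho'=0$. A stationary point counts only if its channel is dominant at that point. We quote lengths with $R_i$ or $W$ subtracted for each end on a cutoff surface, unless stated otherwise.

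\section{Holographic reflected entropy}\label{sec:SR}

\subsection{Arbitrary subsystems}

Let $T\geq0$. Let $A$ and $B$ be non-overlapping finite unions of intervals or half-lines on a spacelike Cauchy slice of the bath. We first describe the common value of the two prescriptions.

An \emph{entropy diagram} is a system of disjoint arcs, up to deformation, with exactly one arc ending at each endpoint of $AB$. An arc either joins two endpoints (a \emph{dome}) or runs to the brane (a \emph{wall}). A wall is represented by a vertical geodesic, the Hartman--Maldacena surface \cite{HM}. The weight of the diagram is
\begin{equation}
E=\sum_{\text{domes }ij}2\log s_{ij}+\kappa\,\#\text{walls}\,.
\end{equation}
We stay away from phase transitions of $S(AB)$, so that a unique diagram minimizes $E$ and defines the wedge.

Call a point where $A$ touches $B$ a \emph{contact point}, and call contact points and domes \emph{anchors}. A \emph{cross section diagram} is a system of disjoint arcs in the wedge, each joining an anchor to an anchor, a wall or the brane. Exactly one arc ends at each contact point. The number of ends on a dome is odd precisely when the dome joins an endpoint of $A$ to an endpoint of $B$. These parity rules express the homology constraint, which places no condition on the walls or the brane. The weight $F$ is the sum of the following terms.
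\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{l|c|c}
 & from a contact point $p$ & from a dome $ij$\\ \hline
to a contact point $q$ & $2\log s_{pq}$ & $\log\dfrac{2s_{qi}s_{qj}}{s_{ij}}$\\
to a dome $kl$ & $\log\dfrac{2s_{pk}s_{pl}}{s_{kl}}$ & $\arccosh\dfrac{s_{ik}s_{jl}+s_{il}s_{jk}}{s_{ij}s_{kl}}$\\
to a wall $v$ & $\log\sinh\delta_{pv}$ & $\arccosh\dfrac{\sinh\frac12(\delta_{iv}+\delta_{jv})}{s_{ij}}$\\
to the brane & $\kappa$ & $\kappa+\log\coth\dfrac{\delta_{ij}}4$
\end{tabular}
\end{center}
An arc to the brane is a \emph{leg}. It is vertical, and its position $(t,\phi)$, the \emph{foot} of the anchor, is the contact point or the $\hat g$-midpoint of $ij$. We write its weight as $\kappa+h$, with $h=0$ or $h=\log\coth(\delta_{ij}/4)$. Domes and all the other arcs lie in $\rho>0$, which the two descriptions share.

We shall prove that
\begin{equation}\label{main}
\boxed{\begin{aligned}
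S^{\rm bdy}(AB)&=S^{\rm bulk}(AB)=\frac c6\Big(E_{\min}+\sum_{i\in\partial(AB)}R_i\Big),\\
S_R^{\rm bdy}(A:B)&=S_R^{\rm bulk}(A:B)=\frac c3\Big(F_{\min}+\sum_{\text{contact }p}R_p\Big).
\end{aligned}}
\end{equation}
In each description two facts are needed. No stationary point lies below the stated value, and the optimal diagram is a stationary point in a dominant channel. Dominance will follow from a lower bound on the spacing of the brane endpoints.

\paragraph*{Spacing in an optimal diagram:}
Two consecutive walls $v,v'$ can be traded for a dome, so optimality gives $s_{vv'}\geq e^\kappa$.

Two consecutive legs in one component of the wedge can be traded for an arc between their anchors. (If they left the same lift of one dome, both could be deleted.) A leg next to a wall can be traded for an arc to that wall. The new arc minimizes the distance between points of the two objects it joins. We bound it using the apex $\rho=h$ of a dome, the contact point itself, or the point $\rho=0$ of a wall. By \eqref{dist},
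\begin{equation}
\text{weight of the new arc}\leq h+h'+\log(2\cosh\delta)\,,
\end{equation}
where $\delta$ is the distance between the feet, and $h'=0$ for a wall. Optimality therefore gives $2\cosh\delta\geq e^{2\kappa}$ for consecutive legs, and $2\cosh\delta\geq e^\kappa$ for a leg next to a wall.

The anchors that can be reached from the brane span disjoint, mutually spacelike intervals. Since $\delta$ grows when an interval is enlarged (appendix \ref{app}), the bounds extend to non-consecutive pairs. With $e^\kappa\geq16$, distinct walls $v,v'$ and distinct legs $y,y'$ obey
\begin{equation}\label{spacing}
\log s_{vv'}>0\,,\qquad \log s_{yy'}>0\,,\qquad \log\sinh\delta_{yv}>0\,.
\end{equation}

\paragraph*{The boundary perspective:}
In any channel, each point $y$ of $\partial I$ or $\Gamma$ is the end of exactly one geodesic. Its length is
\begin{equation}\label{fourarcs}
2\log s_{yy'}\,,\quad \log\sinh\delta_{yv}\,,\quad
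2\log\cosh\frac{\delta_{yp}}2\,,\quad
\log\frac{2\cosh\frac12\delta_{yi}\cosh\frac12\delta_{yj}}{s_{ij}}\,,
\end{equation}
according as the other end is a brane point, a wall, a bath point or a dome. The first two expressions have no stationary point in $y$. The last two are stationary only at the foot (appendix \ref{app}), where they equal $h$. The area term and the cutoff add $\kappa$.

Every stationary configuration is thus a diagram, possibly with additional geodesics of positive length that join two walls or wrap the horizon. Its value is at least \eqref{main}. Conversely, the optimal diagram is stationary. The regions it bounds determine $I$, $I_A$ and $I_B$, and the island may be the entire brane.

To prove dominance, fix the $k$ brane points of the optimal cross section diagram. Its own channel has length $F_{\min}-k\kappa$. Take any other channel with these brane points. Delete the geodesics that touch no anchor. They have positive length, by \eqref{spacing} for those that end on the brane, and deleting them respects the parity rules.

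Next replace each geodesic from the brane to an anchor by a leg of that anchor. The length of the replaced geodesic was at least $h$. For a contact point this is clear from \eqref{fourarcs}. For a dome, $y$ is either its midpoint or lies outside the interval $ij$. In the latter case $\max(\delta_{yi},\delta_{yj})\geq\delta_{ij}$, and the last expression in \eqref{fourarcs} is at least $\log[2\cosh^2(\delta_{ij}/4)/s_{ij}]=h$.

We have obtained a diagram with some weight $F'$ and $k'\leq k$ legs. The competing channel therefore has length at least
\begin{equation}
F'-k'\kappa\geq F_{\min}-k\kappa\,.
\end{equation}
The same argument, with $E$ and walls in place of $F$ and legs, proves dominance for $S(AB)$. This establishes \eqref{main} for the island prescription.

\paragraph*{The bulk perspective:}
Now a brane point $y$ is the end of one bulk geodesic and one defect geodesic. Stationarity requires the gradients of their lengths with respect to $y$ to cancel. Let $\Pi^2$ be the common squared $\hat g$-norm of these gradients. Along the bulk geodesic, $\Pi^2=\cosh^4\!\rho\;\hat g(\dot x,\dot x)$ is conserved and
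\begin{equation}\label{snell}
\dot\rho^2+\frac{\Pi^2}{\cosh^2\rho}=1\,.
\end{equation}
There are two possibilities.

If the defect geodesic runs to $\rho'=0$, its length is constant and $\Pi^2=0$, with vanishing gradient. The bulk geodesic is then vertical. It is a wall or a leg, and the pair contributes the weight assigned above.

Otherwise the defect geodesic joins $y$ to another brane point or to a wall of the defect geometry. Its length is the first or second expression in \eqref{fourarcs}, so $\Pi^2=\coth^2(\delta/2)$ or $\coth^2\delta$. In both cases $\Pi^2>1$, and by \eqref{snell} the bulk geodesic cannot reach the mirror. If it returns to the brane, it does so with the same $\Pi^2$. Such geodesics form chains that never meet an anchor or the bath.

These chains have positive length with the cutoffs included. Indeed \eqref{snell} gives $\Pi^2\leq\cosh^2\rho_0$, so each defect geodesic has full length at least $W-\log\sinh\rho_0>0$ per brane endpoint. Deleting the chains, and any other geodesics that touch neither an anchor nor the bath, leaves a diagram. Hence no stationary configuration lies below \eqref{main}.

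At the brane points of the optimal diagram, the boundary channel of the defect has subtracted length zero. By \eqref{spacing} every other channel has positive length. The optimal diagram is therefore an allowed stationary point, which completes the proof of \eqref{main}.

\subsection{Negative tension}

The condition $T\geq0$ is necessary. For $T<0$, take an interval $A$ on the line with $\sinh(\delta/2)\sinh|\rho_0|>1$. Let $B$ be its complement, so that $S_R=2S(A)$. The boundary argument above used only $e^\kappa\geq16$. For small $\epsilon_b$ it selects the geodesic joining the ends of $A$, and the result is independent of $\epsilon_b$.

That geodesic descends to $\sinh\rho=1/\sinh(\delta/2)$, outside the physical bulk $\rho\geq|\rho_0|$. Every DES candidate therefore has $k\geq2$ brane points, and its value is $kW$ plus a term independent of $\epsilon_b$. The conditions of stationarity and dominance do not involve $\epsilon_b$. So the DES result increases strictly with $W$, and the two prescriptions differ for all sufficiently small $\epsilon_b$.

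\section{Holographic reflected multi-entropy}\label{sec:web}

The holographic multi-entropy of a partition of the bath is $c/6$ times the length of the shortest web separating the parties \cite{GKS}. The reflected multi-entropy is $c/3$ times the length of the shortest such web inside the wedge of their union, where the web may end on the boundary of the wedge \cite{YLZ}. Webs may also end on an EOW brane \cite{BWX}.

Using these quantities as the matter terms in section \ref{sec:review} gives multipartite island and DES prescriptions. Prescriptions of this kind were found to agree in a static tripartite example in \cite{Diary}. We work on the slice $t=0$, where extremization is minimization, and regulate the matter terms by truncating the auxiliary geometries at $W$.

\subsection{Agreement for $T\geq1/2$}

The descriptions differ only behind the mirror. There both are shortest-network problems in a metric
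\begin{equation}
\d x^2+f(x)^2\d\phi^2\,,\qquad 0\leq x\leq\kappa\,,
\end{equation}
where $x$ is the depth. Ends are free on $x=\kappa$ and on the walls. The two profiles are
\begin{equation}
f_{\rm bdy}=\begin{cases}\cosh x&x\leq W\\ \infty&x>W\end{cases}\,,\qquad
f_{\rm bulk}=\begin{cases}\cosh x&x\leq\rho_0\\ \cosh(\kappa-x)&x>\rho_0\end{cases}\,.
\end{equation}
The layer with $f=\infty$ admits only vertical edges and supplies the area term. The second layer of $f_{\rm bulk}$ is the defect geometry.

Let $L[f]$ be the minimal length, and introduce
\begin{equation}
f_0=\cosh x\,,\qquad f_-=\min\{\cosh x,\cosh(\kappa-x)\}\,.
\end{equation}
Both $L[f_{\rm bdy}]$ and $L[f_{\rm bulk}]$ are at least $L[f_-]$. We show that $L[f_-]\geq L[f_0]$, and then that a minimal web for $f_0$ is vertical wherever $\tanh x>1/2$.

\paragraph*{Reduction to the hyperbolic profile:}
Take any web in the metric $f_-$. By deleting edges we may assume that it has no dangling ends and that every complementary region touches the bath. Each component $\mathcal T$ behind the mirror is then a tree with at most one point on the free boundary. A cycle, or a second such point, would cut off a region that misses the bath.

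Regard the connected free boundary as a single point. The bath intervals that a web separates are determined by which of its boundary points it connects. The moves below preserve all such connections.

If $\mathcal T$ does not reach $x=\kappa$, project it onto the mirror. Since $f_-\geq1$, this shortens it. Otherwise call the edge from $x=\kappa$ to the first junction the \emph{trunk}, and let $\mathcal T'$ be the remainder. All leaves of $\mathcal T'$ lie on the mirror. If $x_*$ is its greatest depth, it crosses each level $0<x<x_*$ at least twice. Replacing the trunk by a vertical edge from the deepest point of $\mathcal T'$ does not increase the length.

The Cauchy--Schwarz inequality gives $\d s\geq|\d\phi|+\sqrt{1-f_-^{-2}}\,|\d x|$, and hence
\begin{equation}
|\mathcal T|\geq\int_{\mathcal T'}|\d\phi|+\kappa+H(x_*)\,,\qquad
H(x)=\int_0^x\Big(2\sqrt{1-f_-^{-2}}-1\Big)\d x'\,.
\end{equation}
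For $x\leq\kappa/2$ we have $H(x)=2\log\cosh x-x$. This function is convex, vanishes at $0$, and is positive at $\kappa/2\geq\log4$. For $x>\kappa/2$ it follows that $H(x)=2H(\kappa/2)-H(\kappa-x)>0$.

Thus if $x_*>\kappa/2$, the tree is longer than the projection of $\mathcal T'$ together with one vertical edge, and we make that replacement. The resulting web is vertical for $x>\kappa/2$, so it has the same length in $f_-$ and $f_0$. This proves $L[f_-]\geq L[f_0]$.

\paragraph*{Depth of the junctions:}
A minimal web in the hyperbolic metric $f_0$ consists of geodesics that meet in threes at angles $2\pi/3$ and end orthogonally on free boundaries (see e.g.\ \cite{BWX}). By the projection argument, each component behind the mirror is a tree with a vertical trunk and all other leaves on the mirror.

Let $\theta$ be the angle of an oriented edge from the direction of decreasing $x$. Along a geodesic,
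\begin{equation}
\cosh x\,\sin\theta=\text{const}\,,\qquad \dot\theta=\tanh x\,\sin\theta\,.
\end{equation}
An edge along which $x$ increases therefore keeps this property. At its next junction, at least one outgoing edge has it too. Orient the tree away from the trunk. If $x$ increased along any edge, we could follow such edges to a second leaf off the mirror, which is impossible.

Suppose the trunk ends at a junction of depth $x_J>0$. Its two branches start with $|\theta|=\pi/3$, and $|\theta|$ increases along them. If a branch met another junction behind the mirror, one outgoing edge would have $|\theta|>2\pi/3$, and $x$ would increase along it. So both branches reach the mirror directly. The conservation law then gives
\begin{equation}
\frac{\sqrt3}{2}\cosh x_J\leq1\,,\qquad\text{that is,}\qquad \tanh x_J\leq\frac12\,.
\end{equation}

The minimal web for $f_0$ therefore has the same length in any profile that equals $\cosh x$ for $\tanh x\leq1/2$. The profile $f_{\rm bdy}$ always qualifies, and $f_{\rm bulk}$ qualifies when $T\geq1/2$. For any number of parties and intervals we conclude that
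\begin{equation}\label{webmain}
\boxed{L[f_{\rm bdy}]=L[f_{\rm bulk}]=L[f_0]\qquad\text{for }T\geq\tfrac12\,.}
\end{equation}

\subsection{Disagreement for $0\leq T<1/2$}

Divide the line into three parties at $\phi=\pm\delta/2$, and put $C=\cosh(\delta/2)$. A separating web contains either two separate paths to $x=\kappa$, of total length at least $2\kappa$, or a tripod. By \eqref{dist}, the hyperbolic tripod with its junction at $\phi=0$ and depth $x$ has length
\begin{equation}
\lambda(x)=2\log(C\cosh x+\sinh x)+\kappa-x\,.
\end{equation}
Junctions off this axis do no better, by convexity in $\phi$ behind the mirror and geodesic convexity in front of it. The function $\lambda$ is strictly convex, with its minimum at
\begin{equation}
\tanh x_J=\frac{C-2}{2C-1}\,.
\end{equation}
This tends to $1/2$ as $\delta\to\infty$, so for $T<1/2$ we can fix $\delta$ with $x_J>\rho_0$.

That this junction can leave the physical bulk is noted in \cite{BWX}, where there is no defect matter and the offending web is never minimal. Here the defect raises the cost of a second brane endpoint. For small $\epsilon_b$ we have $\lambda(\rho_0)<2\kappa$, so a tripod is minimal in both descriptions.

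\paragraph*{The boundary perspective:}
The junction is free to sit at $x_J$, and $L[f_{\rm bdy}]=\lambda(x_J)$.

\paragraph*{The bulk perspective:}
The map $\rho'\mapsto x=\min(\rho',\rho_0)$ folds the defect geometry into the bulk without increasing lengths. The defect thus offers no shortcuts between bulk points. A tripod with its junction in the bulk has length at least $\lambda(\rho_0)$, and this value is attained on the brane.

Suppose instead that the junction is in the defect geometry, and that the branches last cross the brane at points $2\Delta$ apart in $\phi$. Beyond these crossings the tripod is at least half as long as the sum of the distances between its three ends. This part therefore has length at least $W+\arcsinh(\cosh W\sinh\Delta)$.

Compared with the junction on the brane, the earlier parts of the branches save at most $\min\{2\Delta,\lambda(\rho_0)-W\}$. The first bound holds because the distance from a bath point to the brane has slope at most one in $\phi$, and the second because that distance is non-negative. Both bounds are independent of $W$. For large $W$ the term $\arcsinh(\cosh W\sinh\Delta)$ exceeds the saving for every $\Delta>0$. Hence $L[f_{\rm bulk}]=\lambda(\rho_0)$.

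For all sufficiently small $\epsilon_b$, the tripartite multi-entropies therefore differ by
\begin{equation}\label{gap}
S^{(3)}_{\rm bulk}-S^{(3)}_{\rm bdy}=\frac c6\big[\lambda(\rho_0)-\lambda(x_J)\big]
\;\xrightarrow{\ \delta\to\infty\ }\;\frac{c}{12}\log\frac{27}{16(1+T)^3(1-T)}\,.
\end{equation}
The limit is positive for $T<1/2$ and vanishes at $T=1/2$. The state is pure, so the reflected multi-entropies differ by twice this amount. The threshold in \eqref{webmain} is sharp.

\section{R\'enyi reflected entropy and replica wormholes}\label{sec:replica}

We return to $T\geq0$. Let $\Sigma$ be any $N$-sheeted branched cover of the Euclidean bath, with its metric held fixed. The $(m,n)$-R\'enyi reflected entropy uses a cover with $N=mn$ \cite{DF}. Other covers give R\'enyi entropies, negativities and multi-entropies.

A \emph{tensionless saddle} is a complete hyperbolic three-manifold $M_0$ with conformal boundary $\Sigma$ and a totally geodesic boundary $Q$, where $\partial Q=\partial\Sigma$. Let $I_0[M_0]$ be its renormalized action. Throughout we discard components of the bulk that do not meet $\Sigma$. We shall show that the saddles of each description are in bijection with tensionless saddles, and that
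\begin{equation}\label{replicamain}
\boxed{I^{\rm bdy}=I^{\rm bulk}=I_0[M_0]-\frac c6\,\kappa\,\chi(Q)}
\end{equation}
up to a term proportional to $N$ that cancels on normalizing the state. The topology of $Q$ is arbitrary and no replica symmetry is assumed.

A channel of a holographic CFT is now a hyperbolic filling, with renormalized action $I_{\rm ren}$. Write its metric near the boundary as $z^{-2}(\d z^2+g-z^2P+\cdots)$. We use the standard facts \cite{HSS} that $\tr P$ is the Gauss curvature of $g$ and
\begin{align}
\delta I_{\rm ren}&=-\frac1{16\pi G_N}\int\sqrt g\,(P_{ab}-g_{ab}\tr P)\,\delta g^{ab}\,,\label{var}\\
P[e^{2\omega}g]&=P[g]-\nabla\nabla\omega+\d\omega\otimes\d\omega-\tfrac12|\d\omega|^2g\,.\label{weyl}
\end{align}
Metrics on $Q$ are complete and conformally compact. In the bulk description the brane leaves $\partial\Sigma$ at the same angle as in the unreplicated solution.

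\paragraph*{The boundary perspective:}
The CFT lives on the closed surface obtained by welding $Q$ to $\Sigma$, and $\mathcal N$ is a filling of that surface. The action is
\begin{equation}
I^{\rm bdy}=-\frac1{16\pi G_N}\int_Q\sqrt g\,\Big(\rho_0\mathcal R+\frac1{\cosh^2\rho_0}\Big)+I_{\rm ren}[\mathcal N]\,.
\end{equation}
This is the induced gravity of \cite{ST} with the Einstein term of the partial reduction. The cosmological constant is fixed by requiring the original cosmology to be a solution. Varying $g$, which includes varying the moduli and the welding, gives
\begin{equation}\label{eom}
P_{ab}=-\frac{g_{ab}}{2\cosh^2\rho_0}\qquad\text{on }Q\,.
\end{equation}
The trace says that $g=\cosh^2\!\rho_0\,\hat h$, with $\hat h$ complete of curvature $-1$.

Write $\mathcal N=\mathbb H^3/\mathcal G$, and let $D$ be a component of the preimage of $Q$ on the sphere at infinity. Let $w(\zeta)$ be the holomorphic covering of $D$ by the unit disc, under which $\hat h$ pulls back to the Poincar\'e metric. Since $P[|\d w|^2]=0$, equation \eqref{weyl} gives the Schwarzian derivative $P_{ww}=-\frac12\{\zeta,w\}$. The traceless part of \eqref{eom} therefore says that $w(\zeta)$ is a M\"obius map, so $D$ is a round disc. For closed surfaces this is the known characterization of critical points of the renormalized volume \cite{KS,BBB}.

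Distinct components $D$ are disjoint, and so are the half-spaces of $\mathbb H^3$ that they bound. Removing these half-spaces removes from $\mathcal N$ a funnel $Q\times(-\infty,0)$ with metric $\d\rho^2+\cosh^2\!\rho\,\hat h$. What remains is a tensionless saddle. Conversely, attaching this funnel to any $M_0$ solves \eqref{eom}.

\paragraph*{The bulk perspective:}
Omitting the usual terms on $\Sigma$, the action is
\begin{equation}
I^{\rm bulk}=-\frac1{16\pi G_N}\int_M\sqrt g\,(\mathcal R+2)-\frac1{8\pi G_N}\int_Q\sqrt h\,(\tr K-T_0)+I_{\rm ren}[\mathcal N_{\rm def}]\,.
\end{equation}
The bare tension $T_0=T-\frac12(1-T^2)$ is again fixed by the original cosmology. Write the induced metric as $h=e^{2\omega}\hat h$. We take the defect in its boundary channel, as in \cite{BCC}. This means that $\mathcal N_{\rm def}$ is the funnel over $(Q,\hat h)$, so that $P[\hat h]=-\hat h/2$.

We do not assume that the stress tensor of the defect is proportional to $h$. With one index raised, the Neumann condition including \eqref{var} is
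\begin{equation}
K=T_0-P[h]\,.
\end{equation}
The Gauss equation is $\tr P=-1+\det K$. Together they give the Monge--Amp\`ere equation
\begin{equation}\label{MA}
\det(1+K)=2(1+T_0)=(1+T)^2\,.
\end{equation}
At a critical point of $\omega$, equation \eqref{weyl} gives
\begin{equation}\label{crit}
K=T+\frac12\Big(e^{-2\omega}-\frac1{\cosh^2\rho_0}\Big)+e^{-2\omega}\,\hat\nabla\hat\nabla\omega\,.
\end{equation}

Near $\partial Q$ we have $K\to T$ and $e^\omega\to\cosh\rho_0$. By \eqref{MA} and continuity, $1+K$ is positive definite everywhere. On a closed component of $Q$, positivity follows instead from \eqref{crit} at the minimum of $\omega$. At a maximum with $e^\omega>\cosh\rho_0$ we would have $0<1+K<1+T$. At a minimum with $e^\omega<\cosh\rho_0$ we would have $1+K>1+T$. Both contradict \eqref{MA}, so
\begin{equation}
e^\omega=\cosh\rho_0\,,\qquad K=T\qquad\text{everywhere on }Q\,.
\end{equation}

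Since $T\geq0$, the boundary of $M$ is locally convex. The universal cover of a complete hyperbolic manifold with locally convex boundary embeds as a convex subset of $\mathbb H^3$ \cite{CEG}. Each of its boundary components is the surface at distance $\rho_0$ beyond a geodesic plane. The regions beyond different components are disjoint. Hence so are the round discs they face, and so are the half-spaces over those discs.

The collar $-\rho_0\leq\rho<0$ is therefore embedded in $M$, and removing it leaves a tensionless saddle. Conversely, attaching this collar to any $M_0$ gives a solution.

\paragraph*{The on-shell actions:}
The two saddles built from $M_0$ differ only behind $Q$. For branes without defect matter, the collar construction and the topological nature of its action are given in \cite{WWW}. We compute the corresponding terms here. Consider a slab of thickness $a$ that starts at $Q$ and ends on a surface of tension $\tau$. Per unit $\hat h$-area, its action times $8\pi G_N$ is
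\begin{equation}
j(a,\tau)=a-\sinh a\cosh a+\tau\cosh^2a\,.
\end{equation}
A funnel cut off at $W$, with its counterterm, contributes $j(W,1)=W+\frac12$, up to terms that vanish with $\epsilon_b$ and are dropped in $I_{\rm ren}$. Each description contains one such funnel.

In addition, the boundary description has the two-dimensional gravitational term, which contributes $\rho_0-\frac12$. The bulk description has the collar, which contributes $j(\rho_0,T_0)=\rho_0-\frac12$. The two action densities thus agree pointwise and equal $\kappa/8\pi G_N$.

Cut off $Q$ along the same curve in both descriptions, with length element fixed by the bath metric. By Gauss--Bonnet, the area is $-2\pi\chi(Q)$ plus the length of this curve, up to terms that vanish with the cutoff. That length is proportional to $N$, as is any local counterterm on $\partial\Sigma$. This proves \eqref{replicamain}.

\paragraph*{A check:}
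Let $\Sigma$ be conformal to a cylinder of circumference $2\pi$ and length $b$, and let $Q$ be a cylinder of length $b'$. The BTZ action of the welded torus and the Weyl anomaly of the hyperbolic metric on $Q$ give
\begin{equation}
I^{\rm bdy}(b')=\frac{\pi^2c}{12}\Big(-\frac4{b+b'}+\frac1{b'}\Big).
\end{equation}
The only stationary point is $b'=b$, with action $-\pi^2c/(12b)$. This is the action of the connected brane saddle of \cite{FTT}, as \eqref{replicamain} requires for $\chi=0$.

\section{Time evolution of the reflected entropy}\label{sec:time}

\subsection{Crossing the horizon}

Let $A$ be an interval of size $\phi_{21}$ at time $t>0$, and let $B$ be an adjacent half-line. Equation \eqref{main} gives
\begin{equation}
S_R=\frac c3\Big[R+\min\{\kappa,\log\sinh\delta\}\Big],\qquad
\sinh\frac\delta2=\frac{\xi}{\cosh t}\,,\quad \xi=\sinh\frac{\phi_{21}}2\,.
\end{equation}
For $\sinh\delta<e^\kappa$ the cross section ends on the Hartman--Maldacena surface. It is stated in \cite{BCC} that such a cross section never crosses the horizon. This holds only for small intervals.

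By \eqref{dist}, the endpoint minimizes $\cosh\rho\cosh\delta-\sinh\rho$, and so has $\cosh\rho=\coth\delta$. Its radius is $r=r_h\coth\delta/\cosh t$. It lies behind the horizon precisely when
\begin{equation}
\sinh\delta\,\sinh t=2\xi\tanh t\,\sqrt{1+\frac{\xi^2}{\cosh^2t}}>1\,.
\end{equation}
For $\xi\leq1/2$ this never happens. For $\xi>1/2$ it holds at all sufficiently late times, when this phase is also dominant, and $r\to r_h/2\xi$. The critical size is $\phi_{21}=2\arcsinh\frac12$, in units of $\beta/2\pi$.

\subsection{The Markov gap}

It was also observed in \cite{BCC} that the Markov gap $S_R-I$ can be nonzero when the cross section has no endpoint on an extremal surface of $AB$. This is compatible with the inequality of \cite{HPS} and its braneworld version proposed in \cite{LL}, which are lower bounds. Equation \eqref{main} shows how large the effect can be.

Take adjacent intervals whose wedge is bounded by two walls and whose cross section is a leg. Then
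\begin{equation}
S_R-I=\frac c3\sum_{X=A,B}\max\Big\{0,\ \kappa-\log\sinh\frac{\delta_X}2\Big\}.
\end{equation}
The leg dominates when $\sinh\delta_X\geq e^\kappa$ for both intervals. This is equivalent to $2\sinh^2(\delta_X/2)\geq\sqrt{1+e^{2\kappa}}-1$, so
\begin{equation}
0\leq S_R-I\leq\frac c3\log\Big(2+2\sqrt{1+e^{2\kappa}}\Big).
\end{equation}
The upper bound is reached when $\sinh\delta_A=\sinh\delta_B=e^\kappa$. The gap opens because $S(A)$ or $S(B)$ loses its island before the cross section leaves the brane.

\section{Summary and conclusions}\label{sec:conc}

We have found the range of tensions in which the island and DES prescriptions agree in the BTZ braneworld cosmology. For the reflected entropy it is $T\geq0$, for all subsystems and times. For multipartite webs on the time-symmetric slice it is $T\geq1/2$. The difference has a geometric cause. A minimal cross section is vertical everywhere behind the zero tension surface, whereas a web can branch at a depth approaching $\operatorname{arctanh}\frac12$.

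At integer replica indices the saddles of the two descriptions agree for every $T\geq0$. In view of \eqref{gap}, for $T<1/2$ a given continuation of these saddles can reproduce at most one of the two web prescriptions. It would be interesting to find out which.

All our results use the holographic large $c$ form of the matter terms. We have not treated time-dependent webs. At finite replica index we compared the descriptions saddle by saddle, with the defect in its boundary channel, and we have not proved that the matter channels of these saddles dominate. Section \ref{sec:SR} settles the corresponding question for the entanglement and reflected entropies. Extending its spacing argument to backreacted geometries is a natural next step.

\appendix
\section{Geodesic lengths}\label{app}

We use the embedding space method, as in \cite{KT,BCC}. Let $Y=(\sinh t,\cosh\phi,\sinh\phi)/\cosh t$, with signature $(-,-,+)$, so that $-Y\cdot Y'=\cosh\delta$. A point of \eqref{metric} is $X=(\cosh\rho\,Y,\sinh\rho)$. The distance $d$ between two points obeys
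\begin{equation}\label{dist}
\cosh d=-X\cdot X'=\cosh\rho\cosh\rho'\cosh\delta-\sinh\rho\sinh\rho'\,.
\end{equation}
Since $\sinh\rho$ is linear in $X$, a spacelike geodesic with both ends in $\rho>0$ stays there.

Points at $\rho=\pm\infty$ are null vectors $Z=(Y,\pm1)$, with $X\simeq e^{|\rho|}Z/2$. They satisfy $-Z_i\cdot Z_j=2w_{ij}^2$. Here $w_{ij}=\sinh(\delta_{ij}/2)$ for points on the same side, and $w_{ij}=\cosh(\delta_{ij}/2)$ for points on opposite sides. The geodesic joining two such points is
\begin{equation}
X(\mu)=\frac{e^{-\mu}Z_i+e^{\mu}Z_j}{2w_{ij}}\,.
\end{equation}
For a dome, the apex $\mu=0$ lies over the midpoint of $ij$. It has $\sinh\rho=1/s_{ij}$, or $\rho=\log\coth(\delta_{ij}/4)$.

Between points on two such geodesics, $-X\cdot X'$ is a positive sum of exponentials in the parameters. Its only stationary point is therefore its minimum. The subtracted lengths from a point to a point, from a point to a geodesic, and between two geodesics are
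\begin{equation}
2\log w_{pq}\,,\qquad \log\frac{2w_{pi}w_{pj}}{w_{ij}}\,,\qquad
\arccosh\frac{w_{ik}w_{jl}+w_{il}w_{jk}}{w_{ij}w_{kl}}\,.
\end{equation}
A wall lies on the geodesic joining $(Y_v,1)$ to $(Y_v,-1)$. This gives the table in section \ref{sec:SR} and equation \eqref{fourarcs}. By \eqref{dist}, the point of a wall closest to a point in $\rho>0$ is itself in $\rho>0$.

Next consider stationarity in a brane point $Y$. For any two points, including timelike separated ones, $1-Y\cdot Y'>0$. The length to a bath point is $\log(1-Y\cdot Y_p)$ plus a constant. It is stationary exactly when $Y$ is parallel to $Y_p$. The middle components are positive, so $Y=Y_p$.

The length to a dome is $\frac12\log[(1-Y\cdot Y_i)(1-Y\cdot Y_j)]$ plus a constant. It is stationary exactly when $Y$ is parallel to
\begin{equation}
\frac{Y_i}{1-Y\cdot Y_i}+\frac{Y_j}{1-Y\cdot Y_j}\,.
\end{equation}
The midpoint satisfies this condition. Any solution lies on the segment $ij$, along which the length is strictly convex, so there is no other.

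Finally, put $u=\phi+t$ and $v=\phi-t$. For $u'>u$ and $v'>v$, equation \eqref{delta} becomes
\begin{equation}
\tanh^2\frac\delta2=\frac{\sinh\frac{u'-u}2\,\sinh\frac{v'-v}2}{\cosh\frac{u'-v}2\,\cosh\frac{v'-u}2}\,.
\end{equation}
Because $\coth a>|\tanh b|$ for $a>0$, the right side increases with $u',v'$ and decreases with $u,v$. Both null coordinates are monotone along a spacelike curve. Thus $\delta$ grows when an interval is enlarged in spacelike directions, and the midpoint of a dome is ordered between its endpoints.

\end{document}
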